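# EF1 Allocation Is in NC

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that an allocation of indivisible goods that is envy-free up to one good (EF1) can be computed deterministically in polylogarithmic depth and polynomial work, for any number of agents with arbitrary nonnegative additive valuations. The algorithm solves five weighted bipartite matching problems. This settles the main open question of Gowda, Hershkowitz, Huang and Kehne, who asked whether even sublinear depth is possible. For every fixed number of agents we also obtain optimal $O(\log m)$ depth and $O(m)$ work on $m$ goods, extending their result for two agents.

## 1. Introduction

There are $n$ agents and a set $M$ of $m$ goods. Agent $i$ has values $v_i(g)\ge0$, and $v_i(S)=\sum_{g\in S}v_i(g)$. An *allocation* is a partition $(A_1,\dots,A_n)$ of all the goods, with empty parts allowed. It is *EF1* if for all $i,j$ with $A_j\neq\varnothing$ there is $g\in A_j$ with $v_i(A_i)\ge v_i(A_j\setminus\{g\})$. The classical algorithms, Round Robin and envy-cycle elimination [LMMS04], allocate one good at a time.

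### Previous results

Garg and Psomas [GP25] gave NC algorithms for two and three agents and for certain restricted valuations. They also proved that simulating Round Robin is CC-hard. Gowda, Hershkowitz, Huang and Kehne [GHHK26] proved the following bounds, as well as results for sparse instances.

| Agents | Guarantee | Depth | Work |
|---|---|---|---|
| $2$ | EF1 | $O(\log m)$ | $O(m)$ |
| $n$ | EF1 | $O(n^2\log^2m)$ | $O(nm^{n+1})$ |
| $n$ | EF1, randomized | $O((m/n)\log^3m)$ | polynomial |
| $n$ | envy-free up to $\tilde O(\sqrt{m/n})$ goods, randomized | $O(\log n)$ | $O(m)$ |

The second row puts EF1 in NC for constant $n$. They asked whether sublinear depth and polynomial work are possible for all instances, and whether EF1 is in NC for polylogarithmically many agents.

More recently, Lin, Liu, Tao and Zhou [LLTZ26] found EF1 allocations with $O(n^8\log m)$ comparison queries. Dupré la Tour and Igarashi [DI26] did so with $O(n^5\log^2m)$ value queries and polynomial time in the real-arithmetic model. These are not stated as parallel results. Answering the queries of [DI26] by parallel summation suggests depth $\mathrm{poly}(n,\log m)$ in that model. Even with this observation, all these approaches have depth $m^{\Omega(1)}$ for EF1 when, say, $n=\sqrt m$.

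### New results

**Theorem 1.** *For any number of agents with nonnegative additive valuations, given as rationals in binary, an EF1 allocation can be computed in NC.*

*More precisely, the algorithm solves five maximum-weight bipartite matching problems whose sizes and integer weights are $m^{O(1)}$. All its other computation is in $\mathrm{NC}^2$. In particular, the problem is also in $\mathrm{RNC}^2$.*

The allocation is complete and exactly EF1, with no assumption on the magnitudes of the values. The deterministic bound uses the recent theorem that bipartite matching is in NC [CGGRT26]. The randomized bound, which is also new, needs only the classical matching algorithm of [MVV87].

**Theorem 2.** *For every fixed $n$, an EF1 allocation can be computed deterministically in $O(\log m)$ depth and $O(m)$ work, in the binary fork-join model with unit-cost arithmetic.*

This is the model of [GHHK26]. Both bounds are optimal in it, since $m$ outputs must be written.

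### Outline and sources of the ideas

One matching gives each agent a good that she weakly prefers to all remaining goods. After rescaling, the remaining values lie in $[0,1]$, and it suffices to allocate these goods with envy at most $1$.

A second matching computes an approximate Fisher market equilibrium with equal budgets. It discretizes Shmyrev's convex program [Shm09], which is a convex-cost flow problem [Vég16]. A third matching rounds the equilibrium using the slots of Shmoys and Tardos [ST93].

Rounding can cost the envious agent one good and give the envied agent another, as in [BK19]. That is one good too many. We therefore remove a good from each overpriced bundle, leaving at most $n$ goods unallocated. A fourth matching eliminates all envy cycles.

The main new step places all leftover goods at once. A fifth matching weights each agent's values by, essentially, her *unspent budget*. An exchange of two goods then shows that envy stays at most $1$.

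The market is solved only to inverse-polynomial accuracy. Its errors matter when an envy is close to $1$ or close to $0$. We handle the first case by the choice of the price threshold, and the second by perturbing the weights along the exact envy graph.

## 2. Preliminaries

If $n=1$ or $m\le n$, the problem is trivial; in the latter case give each agent at most one good. Assume from now on that $m>n\ge2$.

An *assignment problem* is an integer matrix with at least as many columns as rows, whose dimensions and entries are $m^{O(1)}$ in absolute value. The task is to map the rows injectively to columns with maximum total weight. Adding zero rows and shifting all weights by a constant turns it into a maximum-weight perfect matching problem with nonnegative weights.

**Matching theorem.** *A maximum-weight perfect matching in a bipartite graph with polynomially bounded integer weights can be found in NC* [CGGRT26, Theorem 1.1] *and in $\mathrm{RNC}^2$* [MVV87].

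### 2.1 Reduction to unit envy

Solve the assignment problem with agents as rows, goods as columns, and weights $|\{h\in M:v_i(h)<v_i(g)\}|$. This is one round of the matching algorithm of [GHHK26]. Let $f_i$ be the good assigned to agent $i$, and put
$$G=M\setminus\{f_1,\dots,f_n\},\qquad k=|G|\ge1 .$$
Replacing $f_i$ by a strictly better good of $G$ would increase the weight. Hence
$$v_i(f_i)\ \ge\ \mu_i:=\max_{g\in G}v_i(g).\tag{1}$$

For $g\in G$, let $u_i(g)=v_i(g)/\mu_i$ if $\mu_i>0$, and $u_i(g)=1$ otherwise. Extend $u_i$ additively. Then $0\le u_i(g)\le1$ and $\max_{g\in G}u_i(g)=1$.

Disjoint bundles $X_1,\dots,X_n\subseteq G$ have *unit envy* if $u_i(X_j)-u_i(X_i)\le1$ for all $i,j$.

**Lemma 3.** *If (1) holds and $X$ is a partition of $G$ with unit envy, then $A_i=X_i\cup\{f_i\}$ is an EF1 allocation.*

*Proof.* We have $v_i(X_j)\le v_i(X_i)+\mu_i$. This follows from unit envy if $\mu_i>0$, and from $v_i(X_j)=0$ otherwise. By (1), $v_i(A_j\setminus\{f_j\})=v_i(X_j)\le v_i(A_i)$. ∎

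### 2.2 Eliminating all envy cycles

The *envy graph* of bundles $(B_1,\dots,B_n)$ has an arc $i\to j$ whenever $u_i(B_j)>u_i(B_i)$. The next lemma maximizes the usual rank potential for envy-cycle elimination in one step.

**Lemma 4.** *Given bundles $B_1,\dots,B_n$, one assignment problem yields a permutation $D_1,\dots,D_n$ of them such that $u_i(D_i)\ge u_i(B_i)$ for all $i$ and the envy graph of $D$ is acyclic.*

*Proof.* Call $(i,j)$ *allowed* if $u_i(B_j)\ge u_i(B_i)$. Give an allowed pair the weight $|\{l:u_i(B_l)<u_i(B_j)\}|$, and give every other pair the weight $-n^2$.

The identity has nonnegative weight. An assignment using a pair that is not allowed has weight at most $(n-1)^2-n^2<0$. So an optimum uses only allowed pairs.

If its envy graph had a cycle, we could give each agent on the cycle the bundle of her successor. All pairs would remain allowed and the weight would strictly increase, a contradiction. ∎

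### 2.3 Parameters

Set
$$\gamma=\frac1{m^4},\qquad \eta=\frac1{2m^6},\qquad \varepsilon=\frac1{4m^8},\qquad \delta=\frac1{4m^9},\qquad Q=12m^{10}.$$
Since $n+1\le m$ and $k<m$,
$$\frac{3n+1}{Q}\le\delta,\qquad k\delta\le\varepsilon,\qquad (2n^2+1)\varepsilon\le\eta,\qquad (n+1)\eta\le\frac{\gamma}{2m},\qquad (nk)^2\gamma<1.\tag{2}$$

Sections 3–6 construct a partition of $G$ with unit envy. Section 7 accounts for the computation between the assignment problems.

## 3. Allocating the last goods simultaneously

We begin with the last step, since it determines what the other steps must achieve.

**Lemma 5 (completion).** *Let $D_1,\dots,D_n\subseteq G$ be disjoint bundles containing all but at most $n$ goods of $G$. Put $e_{ij}=u_i(D_j)-u_i(D_i)$. Suppose we are given priorities $d_1,\dots,d_n\in[0,n+1]$ such that*
$$d_i-d_j\ \ge\ d_i\,e_{ij}+2\varepsilon\qquad\text{whenever }e_{ij}>0.\tag{3}$$
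*Then one assignment problem extends $D$ to a partition of $G$ with unit envy.*

*Proof.* Pad the leftover goods with dummies of value zero until there are exactly $n$. Assign them to the agents, with weight $\lfloor d_iu_i(g)/\varepsilon\rfloor$ for agent $i$ and good $g$. These weights are polynomially bounded. Let $z_i$ be the good assigned to $i$, and add it to $D_i$. We must show that
$$e_{ij}+u_i(z_j)-u_i(z_i)\le1\qquad\text{for all }i,j.\tag{4}$$

If $e_{ij}\le0$, this holds because values lie in $[0,1]$.

Suppose $e_{ij}>0$. Exchanging $z_i$ and $z_j$ does not increase the weight. Allowing for the two floors,
$$d_iu_i(z_j)+d_ju_j(z_i)-2\varepsilon\ \le\ d_iu_i(z_i)+d_ju_j(z_j).$$
Together with (3), this gives
$$d_i\bigl(u_i(z_j)-u_i(z_i)\bigr)\ \le\ d_j\bigl(u_j(z_j)-u_j(z_i)\bigr)+2\varepsilon\ \le\ d_j+2\varepsilon\ \le\ d_i(1-e_{ij}).$$
Also $d_i\ge d_j+2\varepsilon>0$ by (3). Dividing by $d_i$ gives (4). Finally, discard the dummies. ∎

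## 4. An approximate market equilibrium

In the next lemma every agent has budget $1$, and $w_i$ converts agent $i$'s utility into money.

**Lemma 6.** *One assignment problem yields prices $p_g\ge0$, shares $x_{ig}\ge0$ and scales $w_i\in[\frac1{2m},\,n+1]$ such that:*

- **(M1)** *$\sum_ix_{ig}=1$ for every $g\in G$, and $\sum_gx_{ig}p_g=1$ for every $i$;*
- **(M2)** *$w_iu_i(g)\le p_g+\delta$ for all $i,g$;*
- **(M3)** *$w_iu_i(g)\ge p_g-\delta$ whenever $x_{ig}>0$.*

*Proof.* Let $a_{ig}=\max\{1,\lceil Qu_i(g)\rceil\}$. Then
$$1\le a_{ig}\le Q,\qquad Qu_i(g)\le a_{ig}\le Qu_i(g)+1 .$$
Put $\rho=1+1/Q$, and let $\lambda(s)=\lfloor\log_\rho s\rfloor$ for integers $1\le s\le nQ$. The function $\lambda$ is nondecreasing and bounded by $2Q\ln(nQ)$, and
$$\rho^{\lambda(s)}\le s<\rho^{\lambda(s)+1}.\tag{5}$$

**The assignment problem.** Each agent owns $Q$ rows, called her *coins*. The columns are the pairs $(g,s)$ with $g\in G$ and $1\le s\le nQ$. Placing a coin of agent $i$ on $(g,s)$ has weight $\lambda(a_{ig})-\lambda(s)$.

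Take an optimum. Let $b_{ig}$ be the number of coins of agent $i$ on columns of $g$, and let $P_g=\sum_ib_{ig}$. Since $\lambda$ is nondecreasing, we may assume that the occupied columns of $g$ are $(g,1),\dots,(g,P_g)$. The total weight is then
$$\sum_{i,g}b_{ig}\lambda(a_{ig})-\sum_g\sum_{s=1}^{P_g}\lambda(s).$$

Suppose $b_{ig}>0$ and $h\ne g$. Then $P_h<nQ$, so one coin of agent $i$ can be moved from $g$ to $h$. By optimality,
$$\lambda(a_{ih})+\lambda(P_g)\le\lambda(a_{ig})+\lambda(P_h+1).$$
By (5), $a_{ih}P_g\le\rho^2a_{ig}(P_h+1)$. This last inequality also holds for $h=g$. Defining
$$w_i=\min_{h\in G}\frac{P_h+1}{a_{ih}},$$
we obtain
$$w_ia_{ig}\ge\rho^{-2}P_g\qquad\text{whenever }b_{ig}>0.\tag{6}$$

**Bounds on $w_i$.** Some good $h$ has $u_i(h)=1$, and so $a_{ih}=Q$. Hence $w_i\le(nQ+1)/Q\le n+1$. Some good $g$ has $b_{ig}\ge Q/k$, so (6) gives $w_i\ge\rho^{-2}/k\ge1/(2m)$.

**Prices and shares.** Put $p_g=P_g/Q\le n$. If $P_g>0$, let $x_{ig}=b_{ig}/P_g$. If $P_g=0$, give all of $g$ to agent $1$. In both cases $x_{ig}p_g=b_{ig}/Q$, so (M1) holds.

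For (M2), note that $w_iu_i(g)\le w_ia_{ig}/Q\le p_g+1/Q$.

Property (M3) is trivial if $p_g=0$. Otherwise $x_{ig}>0$ means $b_{ig}>0$. Using (6), the bound $\rho^{-2}\ge1-2/Q$, and (2),
$$w_iu_i(g)\ \ge\ \frac{w_i(a_{ig}-1)}Q\ \ge\ \Bigl(1-\frac2Q\Bigr)p_g-\frac{n+1}Q\ \ge\ p_g-\frac{3n+1}Q\ \ge\ p_g-\delta .$$
This completes the proof. ∎

Write $p(S)=\sum_{g\in S}p_g$. Since $u_i(g)\le1$, property (M3) implies
$$p_g\le w_i+\delta\qquad\text{whenever }x_{ig}>0.\tag{7}$$

## 5. Rounding and trimming

We use the slots of [ST93], but discard edges of very small mass. This produces the factor $1-\gamma$ below, which will absorb all numerical errors.

**Lemma 7.** *One assignment problem yields a partition $C_1,\dots,C_n$ of $G$ such that, for every $i$:*

- **(R1)** *$x_{ig}>0$ for all $g\in C_i$;*
- **(R2)** *if $C_i\ne\varnothing$, then $p(C_i)-\max_{g\in C_i}p_g\le1$;*
- **(R3)** *$p(C_i)\ge1-(1-\gamma)w_i-\delta$.*

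*Proof.* Let $K_i=\sum_gx_{ig}$, so that $\sum_iK_i=k$. Add $(n-1)k$ dummy goods of price zero, and give agent $i$ the share $(k-K_i)/((n-1)k)$ of each. There are now $nk$ goods. The shares of each good sum to $1$, and the shares of each agent sum to $k$.

For each agent $i$, arrange the goods in which she has a positive share along $[0,k)$, in nonincreasing order of price. Each good occupies a half-open interval whose length is her share. For $1\le t\le k$, her *slot* $(i,t)$ is the interval $[t-1,t)$. Let $y_{(i,t),g}$ be the length of the part of this slot occupied by $g$. Then $y$ is a doubly stochastic $nk\times nk$ matrix.

**A matching on large entries.** Call an entry *large* if it is at least $\gamma$. By (2), all other entries together sum to less than $1$. So for any set $S$ of rows, the large entries in these rows sum to more than $|S|-1$. Each column sums to $1$, so these entries meet at least $|S|$ columns.

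By Hall's theorem, the large entries contain a perfect matching. Find one by an assignment problem with weights $0$ and $1$. Let $C_i$ be the set of non-dummy goods matched to slots of $i$. Then (R1) holds.

**Price bounds.** Fix $i$, and let $g_t$ be the good matched to $(i,t)$. Let $q(s)$ be the price of the good at position $s$ in her arrangement, with $q(s)=0$ for $s\ge k$. The function $q$ is nonincreasing, and $\int_0^\infty q=1$ by (M1).

The good $g_t$ occupies length at least $\gamma$ of $[t-1,t)$, so it occupies some point of $[t-1,t-\gamma]$. Therefore
$$q(s)\ge p_{g_t}\ \text{ for }s\le t-1,\qquad q(s)\le p_{g_t}\ \text{ for }s\ge t-\gamma .$$
The first inequality gives
$$p(C_i)-p_{g_1}=\sum_{t=2}^kp_{g_t}\le\sum_{t=2}^k\int_{t-2}^{t-1}q\le1,$$
which implies (R2). The second gives
$$1=\int_0^{1-\gamma}q+\sum_{t=1}^k\int_{t-\gamma}^{t+1-\gamma}q\ \le\ (1-\gamma)\,q(0)+p(C_i).$$
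By (7), $q(0)\le w_i+\delta$, and (R3) follows. ∎

Next choose $\tau\in\{1,1+\eta,\dots,1+n\eta\}$ such that no $p(C_i)$ lies in $(\tau,\tau+\eta]$. Such a $\tau$ exists because these $n+1$ intervals are disjoint and there are only $n$ bundles.

If $p(C_i)>\tau$, obtain $B_i$ by removing a most expensive good from $C_i$. Otherwise put $B_i=C_i$. At most $n$ goods are removed in total.

**Lemma 8.** *For every $i$,*
$$\tau+\eta-w_i-\delta\ \le\ p(B_i)\ \le\ \tau .$$

*Proof.* Suppose a good was removed. Then $p(B_i)\le1\le\tau$ by (R2). Also $p(C_i)>\tau+\eta$ by the choice of $\tau$. The removed good costs at most $w_i+\delta$, by (R1) and (7). This gives the lower bound.

Suppose no good was removed. The upper bound holds by definition. By (2) and $w_i\ge1/(2m)$,
$$1+\gamma w_i\ge1+(n+1)\eta\ge\tau+\eta .$$
The lower bound now follows from (R3). ∎

## 6. Constructing the priorities

Apply Lemma 4 to $B$, using the exact valuations $u_i$, and let $D$ be the result. Put
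$$\ell_i=w_iu_i(D_i),\qquad e_{ij}=u_i(D_j)-u_i(D_i).$$
Let $r_i\in\{0,\dots,n-1\}$ be the number of agents other than $i$ that are reachable from $i$ in the envy graph of $D$. This graph is acyclic, so
$$r_i\ge r_j+1\qquad\text{whenever }e_{ij}>0.\tag{8}$$
Define the priorities
$$d_i=\tau+\varepsilon-\ell_i+(2n+2)\,\varepsilon\,r_i .$$

**Lemma 9.** *We have $0\le d_i\le w_i\le n+1$ for all $i$, and condition (3) holds.*

*Proof.* Summing (M2) over a bundle and using $k\delta\le\varepsilon$ gives
$$w_iu_i(S)\le p(S)+\varepsilon\qquad\text{for all }i\text{ and all }S\subseteq G.\tag{9}$$
Similarly, Lemma 4, (R1) and (M3) give
$$\ell_i\ge w_iu_i(B_i)\ge p(B_i)-\varepsilon.\tag{10}$$

**Range of $d_i$.** The bundle $D_i$ is one of the bundles $B_j$. So (9) and Lemma 8 give $\ell_i\le\tau+\varepsilon$, and hence $d_i\ge0$.

By (10), Lemma 8 and $\delta\le\varepsilon$, we have $\ell_i\ge\tau+\eta-w_i-2\varepsilon$. Therefore, by (2),
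$$d_i\ \le\ w_i-\eta+3\varepsilon+(2n+2)(n-1)\varepsilon\ =\ w_i-\eta+(2n^2+1)\varepsilon\ \le\ w_i .$$

**A bound on envy.** Since $D$ is a permutation of $B$, summing (10) gives
$$\sum_j\bigl(p(D_j)-\ell_j\bigr)\le n\varepsilon .$$
By (9), each summand is at least $-\varepsilon$. Hence each summand is at most $(2n-1)\varepsilon$. Applying (9) once more, $w_iu_i(D_j)\le\ell_j+2n\varepsilon$. That is,
$$w_ie_{ij}\le\ell_j-\ell_i+2n\varepsilon\qquad\text{for all }i,j.\tag{11}$$

**Condition (3).** Let $e_{ij}>0$. Using (8), then (11), then $w_i\ge d_i$,
$$d_i-d_j\ \ge\ \ell_j-\ell_i+(2n+2)\varepsilon\ \ge\ w_ie_{ij}+2\varepsilon\ \ge\ d_ie_{ij}+2\varepsilon .$$
This is (3). ∎

## 7. Proof of Theorem 1

The algorithm has five steps, each solving one assignment problem.

1. Reserve the goods $f_i$ and form the valuations $u_i$ (Section 2.1).
2. Compute the prices, shares and scales $(p,x,w)$ (Lemma 6).
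3. Round to $C$ (Lemma 7), choose $\tau$, and trim to $B$.
4. Permute $B$ to obtain $D$ (Lemma 4), and compute the priorities $d_i$.
5. Assign the leftover goods (Lemma 5), and add $f_i$ to agent $i$'s bundle.

**Correctness.** The bundles $D_i$ omit at most $n$ goods of $G$. By Lemma 9, the hypotheses of Lemma 5 hold. So Step 5 finds a partition of $G$ with unit envy, and the output is EF1 by Lemma 3. This holds whichever optimal assignments are returned.

**Complexity.** All five matrices have dimensions and entries bounded by $m^{O(1)}$, regardless of the input values.

The remaining computation has a constant number of stages. Each stage performs polynomially many independent operations of the following kinds:

- arithmetic, comparison, floor or ceiling on rationals;
- summing, sorting, or taking the minimum or maximum of polynomially many rationals;
- transitive closure of an $n$-vertex digraph, to find the $r_i$;
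- evaluating $\lambda(s)$, by testing $(Q+1)^t\le sQ^t$ for all polynomially many candidates $t$.

Integer division, iterated addition and iterated multiplication are in uniform $\mathrm{TC}^0\subseteq\mathrm{NC}^2$ [HAB02]. Rationals can be summed over the product of their denominators. Sorting and transitive closure are also in $\mathrm{NC}^2$. The number of stages is constant, so all numbers have polynomial bit length, and the remaining computation is carried out exactly in $\mathrm{NC}^2$.

The matching theorem now gives a deterministic NC algorithm. For the $\mathrm{RNC}^2$ bound, solve each assignment problem by polynomially many parallel runs of [MVV87] and keep the heaviest valid answer. All five answers are optimal except with exponentially small probability. ∎

## 8. Proof of Theorem 2

Fix $n$. Constants in this section depend on $n$.

Let the agents take one favorite remaining good each, in turn. This needs $n$ maximum computations and ensures (1). Form $G$ and the $u_i$ as in Section 2.1. All of this takes $O(\log m)$ depth and $O(m)$ work. By Lemma 3, it remains to partition $G$ with unit envy.

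A *block* is a tuple $Y=(Y_a)_{a\in\mathbb Z_n}$ of disjoint bundles such that
$$|u_i(Y_a)-u_i(Y_b)|\le1\qquad\text{for all }i,a,b.$$
A single good together with $n-1$ empty bundles is a block. The *type* of $Y$ is the $n\times n$ matrix
$$\theta_{ia}=\Bigl\lfloor n\bigl(u_i(Y_a)-\min_bu_i(Y_b)\bigr)\Bigr\rfloor\in\{0,\dots,n\}.$$
There are at most $T=(n+1)^{n^2}$ types. Blocks of equal type can cancel each other's imbalance, in the spirit of Karmarkar–Karp differencing [KK82].

**Lemma 10.** *Let $Y^0,\dots,Y^{n-1}$ be blocks of the same type on disjoint sets of goods. Then $Z_a=\bigcup_{s\in\mathbb Z_n}Y^s_{a+s}$ defines a block.*

*Proof.* Let $\theta$ be the common type and fix $i$. Put $c_s=\min_bu_i(Y^s_b)$. Then
$$0\le u_i(Y^s_{a+s})-c_s-\theta_{i,a+s}/n<1/n .$$
Sum over $s$. As $s$ ranges over $\mathbb Z_n$, so does $a+s$. Hence $u_i(Z_a)\in[c,c+1)$, where $c=\sum_sc_s+\frac1n\sum_b\theta_{ib}$ does not depend on $a$. ∎

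The next lemma lets the agents pick in a topological order of the envy graph, as in [GHHK26, Section 3.1].

**Lemma 11.** *Let $X$ have unit envy, and let $Y$ be a block on other goods. We can permute the bundles of $X$ and then give each agent a different bundle of $Y$ so that the result has unit envy. Given the agents' values for these $2n$ bundles, this takes $O(1)$ operations.*

*Proof.* Permute $X$ as in Lemma 4, solving the assignment problem by exhaustive search. No agent's own value decreases, so unit envy is preserved. Order the agents so that each precedes everyone she envies. In this order, let each take her favorite remaining bundle of $Y$.

If $i$ envied $j$, then $i$ picks before $j$, so her envy toward $j$ does not increase. Otherwise her envy toward $j$ was at most $0$, and it increases by at most $1$ because $Y$ is a block. ∎

**The algorithm.** Recurse on a balanced binary tree whose leaves are the goods of $G$. Each node returns at most $(n-1)T$ blocks, which together partition the goods below it.

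A leaf returns its one-good block. An internal node joins the lists of its children. While some type occurs at least $n$ times, it merges $n$ blocks of that type by Lemma 10. Each merge shortens the list, so the node stops after $O(1)$ merges with at most $(n-1)T$ blocks.

At the root, start with empty bundles and add the $O(1)$ blocks one at a time by Lemma 11. The result is a partition of $G$ with unit envy.

**Complexity.** A block stores only its matrix of values $u_i(Y_a)$ and pointers to the blocks merged to form it. Each tree node therefore takes $O(1)$ operations.

The pointers form a forest of size $O(m)$, height $O(\log m)$ and degree $n$. One top-down pass finds the owner of every good, since the owner of $Z_a$ owns each $Y^s_{a+s}$. The total depth is $O(\log m)$ and the total work is $O(m)$. ∎

## 9. Remarks

Both algorithms give slightly more than EF1: removing the single good $f_j$ from $A_j$ eliminates every agent's envy toward $j$. Neither algorithm simulates Round Robin, so the CC-hardness result of [GP25] does not apply.

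We have not optimized the work in Theorem 1, which is a polynomial of large degree. The constants in Theorem 2 are $n^{O(n^2)}$. Our results leave open whether polylogarithmic depth and work near-linear in $nm$ can be achieved together for all $n$.
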